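# A transfer-matrix proof of positivity for orbits of pairs in finite abelian p-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of automorphism orbits of pairs in a finite module of type $\lambda$ over a discrete valuation ring is a polynomial of degree $\lambda_1$ in the size $q$ of the residue field, with non-negative integer coefficients. We give a short, self-contained proof by writing this number as a product of $3\times3$ matrices with entries $0$, $1$, $q$ and $q+1$. The same argument proves positivity for tuples of any length.

## 1. Introduction

Let $R$ be a discrete valuation ring with uniformizer $\pi$ and finite residue field $k$ of order $q$. Let $\lambda$ be a partition with largest part $N=\lambda_1$, and let $m_i$ be the number of its parts equal to $i$. The finite $R$-module of type $\lambda$ is
$$M=E_1\oplus\cdots\oplus E_N,\qquad E_i=(R/\pi^iR)^{m_i}.$$
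Taking $R=\mathbb Z_p$ gives the finite abelian $p$-groups. Write $n_{\lambda,r}(q)$ for the number of orbits of $\operatorname{Aut}(M)$ acting diagonally on $M^r$, and put $n_\lambda=n_{\lambda,2}$.

### Previous results

Anilkumar and Prasad [2] proved that $n_\lambda(q)$ is a monic integer polynomial of degree $\lambda_1$, and conjectured that its coefficients are non-negative. Anil Kumar [1] proved the conjecture, and his is the only earlier proof I know of.

That proof starts from the description of stabilizers in [2], which expresses $n_\lambda$ as a sum of rational functions over triples of order ideals. It regroups these sums through a long case analysis and a series of lattice maps. The outcome is three families of positive recurrences for $n_\lambda$ and an auxiliary polynomial.

For general $r$, qualitative results on the orbits were obtained by Calvert, Dutta and Prasad [3].

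### What is new

We prove the theorem of [1], including polynomiality and the degree, through an explicit formula.

**Theorem 1.** *Put $v=(1,\ q+1,\ 1)$, $e=(1,0,0)^{\mathsf T}$, and*
$$
T_0=\begin{pmatrix}1&q+1&1\\0&q&1\\0&0&1\end{pmatrix},\quad
T_1=\begin{pmatrix}1&q+1&1\\1&q+1&1\\0&q+1&1\end{pmatrix},\quad
T_m=\begin{pmatrix}1&q+1&1\\1&q+1&1\\1&q+1&1\end{pmatrix}\ \ (m\ge2).
$$
*Then*
$$n_\lambda(q)=v\,T_{m_1}T_{m_2}\cdots T_{m_N}\,e .$$
*Consequently $n_\lambda(q)$ is a monic polynomial in $q$ of degree $\lambda_1$, whose coefficients are non-negative integers depending only on $\lambda$.*

The method also gives the following extension, which I have not found in the literature for $r\ge3$. Let $\lambda'_i=m_i+\cdots+m_N$.

**Theorem 2.** *For every $r\ge1$, the number $n_{\lambda,r}(q)$ is a polynomial in $q$ whose coefficients are non-negative integers depending only on $\lambda$ and $r$. Its degree is $\sum_{i=1}^N c_i(r-c_i)$, where $c_i=\min(\lambda_i',\lfloor r/2\rfloor)$.*

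The idea is to regard a tuple as a homomorphism $f\colon R^r\to M$ and to record the chain of lattices $f^{-1}(\pi^iM)$. This chain determines the orbit. The chains that occur are described by conditions on three consecutive terms, so they can be counted one term at a time.

### Credit for the ingredients

That heights determine orbits is classical. It comes from the Kaplansky–Mackey proof of Ulm's theorem [6]; see the introduction of [4], and [3] for tuples. The filtrations and the spaces $U_i$ below correspond to valuated modules and their Ulm invariants, whose embedding theory is developed in [5, 7]. I claim no novelty for the statement of Proposition 4, which belongs to that circle of ideas. The new step is to use it for counting.

No result of these papers is assumed. Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. Orbits are filtrations

If $\lambda$ is empty there is one orbit and both theorems are trivial, so assume $N\ge1$. For an element $y\in M$, or a map $f$ into $M$, write $y_i$ or $f_i$ for the component in $E_i$. Put
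$$S_i=\pi^{i-1}E_i=\{z\in E_i:\pi z=0\}\cong k^{m_i}.$$

We use the standard fact that **$E_i$ is an injective $R/\pi^iR$-module**. That is, if $X$ is killed by $\pi^i$, then every homomorphism from a submodule of $X$ to $E_i$ extends to $X$. This follows from Baer's criterion. A homomorphism from the ideal $(\pi^j)$ of $R/\pi^iR$ to $R/\pi^iR$ sends $\pi^j$ to an element killed by $\pi^{i-j}$. Such an element is a multiple of $\pi^j$, so the homomorphism is multiplication by a scalar.

A *filtration* of an $R$-module $B$ will mean a chain of submodules
$$B=B_0\supseteq B_1\supseteq\cdots\supseteq B_N=B_{N+1}\qquad\text{with }\pi B_i\subseteq B_{i+1}\quad(0\le i\le N).$$
In particular $\pi^iB\subseteq B_i$. For $1\le i\le N$ define
$$K_i(B)=\{x\in B_{i-1}:\pi x\in B_{i+1}\},\qquad U_i(B)=K_i(B)/B_i .$$
Each $U_i(B)$ is a $k$-vector space. Call the filtration *admissible* if $\dim U_i(B)\le m_i$ for $1\le i\le N$.

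We always filter $M$ by the submodules $\pi^iM$. A homomorphism $f\colon B\to M$ *induces* the filtration $B_i=f^{-1}(\pi^iM)$, and for this filtration $K_i(B)=f^{-1}(K_i(M))$.

**Lemma 3.** *Let $B$ be a filtered module. A homomorphism $f\colon B\to M$ induces the given filtration if and only if*
$$K_i(B)\cap\ker f_i=B_i\qquad(1\le i\le N). \tag{1}$$

Condition (1) says that $f_i$ kills $B_i$ and gives an injection $U_i(B)\to S_i$.

*Proof.* First we claim that
$$\{y\in K_i(M):y_i=0\}=\pi^iM. \tag{2}$$
Both sides are direct sums of submodules of the $E_j$, so we compare components. For $j\le i$ both components are zero. For $j>i$ both are $\pi^iE_j$, because $\pi y_j\in\pi^{i+1}E_j$ is then equivalent to $y_j\in\pi^iE_j$. This proves (2). If $f$ induces the filtration, taking preimages in (2) gives (1).

Conversely, assume (1), and let $x\in B_j$. For $i\le j$ we have $x\in B_i$, so $f_i(x)=0$. For $i>j$ we have $\pi^{i-j}x\in B_i$, so $f_i(x)$ is killed by $\pi^{i-j}$ and hence lies in $\pi^jE_i$. Thus $B_j\subseteq f^{-1}(\pi^jM)$ for all $j$.

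Suppose one of these inclusions is strict. Then for some $1\le i\le N$ there is an element
$$x\in B_{i-1}\setminus B_i\quad\text{with}\quad f(x)\in\pi^iM.$$
Choose $i$ as large as possible. We have $\pi x\in B_i$ and $f(\pi x)\in\pi^{i+1}M$. Hence $\pi x\in B_{i+1}$, by maximality if $i<N$, and because $B_N=B_{N+1}$ if $i=N$. So $x\in K_i(B)$. Also $f_i(x)\in\pi^iE_i=0$. Now (1) gives $x\in B_i$, a contradiction. ∎

Let $L=R^r$, and identify $M^r$ with $\operatorname{Hom}(L,M)$.

**Proposition 4.** *Sending $f\colon L\to M$ to its induced filtration gives a bijection from the $\operatorname{Aut}(M)$-orbits on $M^r$ to the admissible filtrations of $L$.*

*Proof.* Automorphisms preserve each $\pi^iM$, so the induced filtration depends only on the orbit. It is admissible because $U_i(L)$ embeds in $S_i$ by Lemma 3.

*Surjectivity.* Given an admissible filtration, choose for each $i$ a linear injection $K_i(L)/L_i\to S_i$. Since $L/L_i$ is killed by $\pi^i$, this injection extends to a homomorphism $L/L_i\to E_i$. The resulting maps $f_i\colon L\to E_i$ satisfy (1). So $f=(f_1,\dots,f_N)$ induces the given filtration.

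*Injectivity.* Suppose $f$ and $g$ induce the same filtration. By Lemma 3, $f_i$ and $g_i$ give two linear injections $U_i(L)\to S_i$. Choose $\theta_i\in\mathrm{GL}(S_i)$ with $g_i=\theta_if_i$ on $K_i(L)$, and define
$$\alpha_i\colon f(L)+K_i(M)\to E_i,\qquad \alpha_i\bigl(f(x)+y\bigr)=g_i(x)+\theta_i(y_i)$$
for $x\in L$ and $y\in K_i(M)$. Here $y_i\in S_i$ because $y\in\pi^{i-1}M$. The map is well defined: if $f(x)+y=0$, then $x\in f^{-1}(K_i(M))=K_i(L)$, so $g_i(x)=\theta_i(f_i(x))=-\theta_i(y_i)$.

By (2),
$$K_i(M)\cap\ker\alpha_i=\pi^iM. \tag{3}$$
In particular $\alpha_i$ factors through a submodule of $M/\pi^iM$, so it extends to a homomorphism $M\to E_i$. These extensions form an endomorphism $\alpha=(\alpha_1,\dots,\alpha_N)$ of $M$ with $\alpha f=g$.

By (3), Lemma 3 applies to $\alpha$ with $B=M$. It gives $\ker\alpha=\alpha^{-1}(\pi^NM)=\pi^NM=0$. Since $M$ is finite, $\alpha$ is an automorphism. ∎

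## 3. Counting filtrations

For $0\le a,b\le r$ and $m\ge0$, fix a subspace $A\subseteq k^r$ of dimension $a$. With $W$ ranging over the subspaces of $k^r$, define
$$
\begin{aligned}
v(b)&=\#\{W:\operatorname{codim}W=b\},\\
T_m(a,b)&=\#\{W:\operatorname{codim}W=b,\ \dim(A\cap W)\le m\}.
\end{aligned}
$$
The second number does not depend on the choice of $A$.

**Proposition 5.** *With the convention $d_{N+1}=0$,*
$$n_{\lambda,r}(q)=\sum_{0\le d_1,\dots,d_N\le r}v(d_1)\prod_{i=1}^NT_{m_i}(d_i,d_{i+1}). \tag{4}$$

*Proof.* We count the admissible filtrations of $L$ with $\dim(L_{i-1}/L_i)=d_i$ for all $i$. The requirement $L_N=L_{N+1}$ says that $d_{N+1}=0$. There are $v(d_1)$ choices for $L_1$, since $L_1/\pi L$ can be any subspace of codimension $d_1$ in $L/\pi L$.

Suppose $L_0,\dots,L_i$ have been chosen, where $1\le i\le N$. Since $\pi^iL\subseteq L_i\subseteq L$, the module $L_i$ is free of rank $r$. So $V=L_i/\pi L_i$ has dimension $r$. Multiplication by $\pi$ is injective on $L$, so it identifies $L_{i-1}/L_i$ with the subspace
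$$A=\pi L_{i-1}/\pi L_i\subseteq V,\qquad \dim A=d_i .$$
Choosing $L_{i+1}$ amounts to choosing a subspace $W=L_{i+1}/\pi L_i$ of codimension $d_{i+1}$ in $V$. The same identification carries $U_i(L)$ onto $A\cap W$. The $i$-th admissibility condition is therefore $\dim(A\cap W)\le m_i$.

So there are exactly $T_{m_i}(d_i,d_{i+1})$ choices for $L_{i+1}$, whatever the earlier choices were. Proposition 4 now gives (4). ∎

**Proof of Theorem 1.** Take $r=2$ and consider the three values of $b$.

- If $b=0$, then $W=k^2$, which is allowed exactly when $a\le m$.
- If $b=1$, then $W$ is one of $q+1$ lines. All are allowed when $m\ge1$. When $m=0$, the number allowed is $q+1$, $q$ or $0$ for $a=0$, $1$ or $2$ respectively.
- If $b=2$, then $W=0$, which is always allowed.

Thus $v$ and $T_m$ are the vector and matrices of Theorem 1, with rows and columns indexed by $0,1,2$, and (4) is the stated product. All entries lie in $\mathbb Z_{\ge0}[q]$, so $n_\lambda(q)$ does too.

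The entries have degree at most one, and they are constant outside column $1$. Hence each term of (4) has degree at most $\#\{i:d_i=1\}$. The term with $d_1=\cdots=d_N=1$ is a product of $N$ monic linear factors and the factor $T_{m_N}(1,0)$, which equals $1$ because $m_N\ge1$. So $n_\lambda(q)$ is monic of degree $N=\lambda_1$. ∎

## 4. Tuples of any length

**Proof of Theorem 2.** Let $A$ be spanned by the last $a$ standard basis vectors of $k^r$. A subspace $W$ of codimension $b$ has a unique basis in reduced row echelon form. Its pivot columns form a set $P\subseteq\{1,\dots,r\}$ of size $r-b$. Counting free entries shows that exactly $q^{w(P)}$ subspaces have pivot set $P$, where
$$w(P)=\#\{(s,t):1\le s<t\le r,\ s\in P,\ t\notin P\}.$$
The intersection $A\cap W$ is spanned by the rows whose pivots exceed $r-a$. Therefore
$$T_m(a,b)=\sum_{\substack{|P|=r-b\\ \#\{s\in P\,:\,s>r-a\}\le m}}q^{w(P)}\ \in\ \mathbb Z_{\ge0}[q].$$
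Since $v(b)=T_0(0,b)$, formula (4) proves polynomiality and positivity.

For the degree, note that $P=\{1,\dots,r-b\}$ is the unique set of its size that maximizes $w(P)$, with value $b(r-b)$. It also minimizes the number of elements exceeding $r-a$, with value $\max(0,a-b)$. So $T_m(a,b)$ is zero if $a-b>m$, and is monic of degree $b(r-b)$ otherwise.

The non-zero terms of (4) are therefore those with $d_i-d_{i+1}\le m_i$ for all $i$, and such a term has degree $\sum_i d_i(r-d_i)$. These inequalities force $d_i\le\lambda'_i$, and hence $d_i(r-d_i)\le c_i(r-c_i)$. The choice $d_i=c_i$ is allowed, because $c_i-c_{i+1}\le\lambda'_i-\lambda'_{i+1}=m_i$, where $c_{N+1}=\lambda'_{N+1}=0$. This gives the stated degree. ∎

## 5. Comparison with earlier formulas

This section is not needed for the proofs. Throughout it, $r=2$.

**Examples.** Theorem 1 gives
$$
\begin{aligned}
n_{(2,1)}&=vT_1T_1e=q^2+5q+5,\\
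n_{(3,1)}&=vT_1T_0T_1e=q^3+5q^2+7q+4,\\
n_{(4,2)}&=vT_0T_1T_0T_1e=q^4+5q^3+12q^2+11q+4,\\
n_{(4,2,2)}&=vT_0T_2T_0T_1e=q^4+5q^3+13q^2+16q+10,
\end{aligned}
$$
in agreement with the values in [1].

**Large multiplicities.** The equality $T_m=T_2$ for $m\ge2$ recovers the result of [2] that multiplicities above two may be reduced to two without changing $n_\lambda$.

**The repeated-part recurrence.** The longest argument in [1] proves its Theorem $\Delta$, which is the following statement. Suppose $m_l=2$. Let $\mu$ be $\lambda$ with one part $l$ removed. Let $\nu$ be obtained from $\lambda$ by lowering the parts greater than $l$ by two, lowering the parts equal to $l$ by one, and discarding zeros. Then $n_\lambda=n_\mu+n_\nu$.

This now follows from a matrix identity. The only non-zero entry of $T_2-T_1$ is a $1$ in position $(2,0)$. In every $T_m$, column $2$ consists of ones and row $0$ is $v$. Hence
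$$T_s\,T_2\,T_t=T_s\,T_1\,T_t+T_2\qquad(s,t\ge0).$$
Since $e^{\mathsf T}T_m=v$ for all $m$ and $T_0e=e$, we may write $n_\lambda=e^{\mathsf T}T_{m_0}T_{m_1}\cdots T_{m_{N+1}}e$ with $m_0=m_{N+1}=0$. Applying the identity to the factors in positions $l-1,\ l,\ l+1$ gives $n_\lambda=n_\mu+n_\nu$.

## References

1. C. P. Anil Kumar, *On the positivity conjecture for finite abelian p-groups*, arXiv:2001.02523.
2. C. P. Anilkumar and A. Prasad, *Orbits of pairs in abelian groups*, Sém. Lothar. Combin. 70 (2014), Article B70h; arXiv:1305.5328.
3. W. Calvert, K. Dutta and A. Prasad, *Degeneration and orbits of tuples and subgroups in an Abelian group*, J. Group Theory 16 (2013); arXiv:1208.4902.
4. R. Hunter, F. Richman and E. Walker, *Finite direct sums of cyclic valuated p-groups*, Pacific J. Math. 69 (1977), 97–104.
5. R. Hunter, F. Richman and E. Walker, *Existence theorems for Warfield groups*, Trans. Amer. Math. Soc. 235 (1978), 345–362.
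6. I. Kaplansky and G. W. Mackey, *A generalization of Ulm's theorem*, Summa Brasil. Math. 2 (1951), 195–202.
7. F. Richman and E. A. Walker, *Valuated groups*, J. Algebra 56 (1979), 145–167.
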